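\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newcommand{\cL}{\mathcal L}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Short proofs of the Anco--Bluman\\ conservation law classifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given of three classifications of low-order conservation laws due to Anco and Bluman, for generalized Korteweg--de Vries equations, a wave equation with amplitude-dependent speed, and nonlinear Klein--Gordon equations. The determining systems used in the original proofs are not needed. In each case a transport equation for a leading coefficient fixes the form of the multiplier or density, and the classification is read off from one explicit identity. The proofs are self-contained and can be checked by hand.
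\end{abstract}

\section{Introduction}

The familiar conservation laws of a nonlinear wave equation are usually easy to verify. It takes more work to show that there are no others of the same order, or to decide which equations in a family have additional ones.

In Ref.~\cite{AB1}, Anco and Bluman settled these questions for
\[
u_t+u^nu_x+u_{xxx}=0,\qquad u_{tt}=c(u)(c(u)u_x)_x,\qquad u_{tx}=g(u).
\]
The three classifications together form the main result of that paper. They are obtained from a determining system for conservation law multipliers, treated in general in Ref.~\cite{AB2}. The system consists of the adjoint symmetry equation and extra equations of Helmholtz type. It has to be derived, expanded, split and integrated. The later derivations of the Korteweg--de Vries (KdV) classification in Refs.~\cite{AK,A} use the same system, as does the extension in Ref.~\cite{ARG}, where it is solved by computer algebra. For Klein--Gordon equations, related results on polynomial conserved densities and higher symmetries go back to Refs.~\cite{DB,ZS}, and Ref.~\cite{FG} treats the elliptic analogue by characteristic cohomology.

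Here we prove all three classifications, including the lists of multipliers, in two steps:

\smallskip
(1) Find the form of the multiplier or density from a transport equation for its leading coefficient.

(2) Substitute this form, cancel what is already known to be conserved, and compare coefficients in the remainder.
\smallskip

No Helmholtz-type equations are derived or solved, and the adjoint symmetry equation is never expanded in full for a general multiplier. For the KdV equations, step (1) is a single rule applied three times. For the wave-speed equation, one transport equation replaces the four coupled second-order equations of Ref.~\cite{AB1}. For the Klein--Gordon equations, working with the density replaces four determining equations for a third-order multiplier by one first-order equation.

The tools are standard, and the contribution lies in how little of them is needed. The equations for the top coefficient in the KdV and Klein--Gordon problems, and the final divisions into cases, also occur within the longer calculations of Ref.~\cite{AB1}. Descent through leading coefficients is a common device for evolution equations; Ref.~\cite{PS} applies it to adjoint symmetries of linear equations. The characteristic variables for the wave-speed equation come from the analysis of its Cauchy problem \cite{GHZ,BZ}.

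Sec.~\ref{sec:main} fixes the conventions and then takes the three families in turn.

\section{Proofs of the conservation law classifications}\label{sec:main}

All functions are real and smooth. The point $(t,x)$ ranges over an open rectangle, $u$ ranges over an open interval, and the derivatives of $u$ are independent coordinates. Total derivatives are written $D_t,D_x$. An identity holds \emph{on solutions} of $G=0$ if it holds after this equation and its differential consequences have been used to eliminate derivatives. A \emph{conservation law} is an identity $D_tT+D_xX=0$ on solutions, with density $T$ and flux $X$.

We write $V\equiv W$ if $V-W$ is a total divergence for arbitrary functions $u(t,x)$. A \emph{multiplier} is an expression $\Lambda$ with $\Lambda G\equiv0$. The only general result we use is that the Euler operator $E$ annihilates divergences \cite[Theorem 4.7]{O}. It has two well-known consequences.

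\medskip\noindent
(A) \emph{Every multiplier satisfies $\cL_G^*\Lambda=0$ on solutions,} where $\cL_G^*$ is the formal adjoint of the linearization $\cL_G$ of $G$. Indeed, the product rule gives $0=E(\Lambda G)=\cL_G^*\Lambda+\cL_\Lambda^*G$, and the last term vanishes on solutions.

\medskip\noindent
(B) \emph{If $W(t,x,u,u_t,u_x)\equiv0$, then $W=W_0+W_1u_t+W_2u_x$, where the $W_i$ are functions of $t,x,u$ with $\partial_uW_0=\partial_tW_1+\partial_xW_2$.} Indeed, the coefficients of $u_{tt},u_{tx},u_{xx}$ in $E(W)=0$ show that $W$ is affine in $(u_t,u_x)$, and the remaining terms give the stated relation.

\subsection{Generalized KdV equations}

Let
\begin{equation}\label{kdv}
G=u_t+u^nu_x+u_{xxx}=0,\qquad n>0,
\end{equation}
with $u>0$ if $n$ is not an integer. Put
\[
u_k=D_x^ku,\qquad w=u_2+\frac{u^{n+1}}{n+1},\qquad P=D_t+u^nD_x+D_x^3 .
\]
Then $G=u_t+D_xw$ and $\cL_G^*=-P$.

\begin{theorem}\label{thm:kdv}
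The multipliers $\Lambda(t,x,u,u_x,u_{xx})$ of Eq.~\eqref{kdv} are exactly the linear combinations of $1$, $u$, $w$, together with $tu-x$ if $n=1$, and $tw-\frac13xu$ if $n=2$.
\end{theorem}

The first three multipliers give conservation of mass, momentum and energy:
\[
G=D_tu+D_xw,\qquad uG=D_t(\tfrac12u^2)+D_xJ,\qquad wG=D_tH+D_x(\tfrac12w^2+u_1u_t),
\]
where
\[
J=uu_2-\tfrac12u_1^2+\frac{u^{n+2}}{n+2},\qquad H=-\tfrac12u_1^2+\frac{u^{n+2}}{(n+1)(n+2)} .
\]
The other two follow from these by integration by parts. For $n=1$ we have $(tu-x)G\equiv w-\frac12u^2=u_2\equiv0$. For $n=2$ we have $(tw-\frac13xu)G\equiv\frac13J-H=\frac13D_x(uu_1)\equiv0$.

\begin{proof}[Proof of Theorem \ref{thm:kdv}]
It remains to show that the list is complete. We work on solutions, with coordinates $t,x,u_0,u_1,\dots$, so that $P\Lambda=0$ by (A). The following rule holds.
\begin{quote}
$(*)$ If $M$ has order at most $k$ and $PM$ has order at most $k+1$, then $M_{u_k}$ is a function of $t$ alone.
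\end{quote}
To see this, differentiate $PM$ with respect to $u_{k+2}$, using $\partial_{u_j}D_x=D_x\partial_{u_j}+\partial_{u_{j-1}}$ with $\partial_{u_{-1}}=0$. The three terms of $P$ contribute $-M_{u_{k-1}}$, $0$, and $3D_xM_{u_k}+M_{u_{k-1}}$. Hence $D_xM_{u_k}=0$, which is $(*)$.

We also have
\[
Pu=0,\qquad Pu_1=-nu^{n-1}u_1^2,\qquad P(xu)=u^{n+1}+3u_2,\qquad Pw=0,
\]
the last because $D_tw=(D_x^2+u^n)u_t$ and $u_t=-D_xw$. Thus for any $a(t)$ the expression
\[
P(aw-\tfrac13a'xu)=\tfrac{2-n}{3(n+1)}\,a'u^{n+1}-\tfrac13a''xu
\]
has order zero.

Now apply $(*)$ with $k=2,1,0$. First, $\Lambda_{u_2}=a(t)$, so $M=\Lambda-aw+\frac13a'xu$ has order at most one, and $PM$ has order zero. Next, $M_{u_1}=b(t)$, so $N=M-bu_1$ has order zero, and $PN$ has order at most one. Finally, $N_u=\gamma(t)$. Therefore
\[
\Lambda=aw-\tfrac13a'xu+bu_1+\gamma u+h(t,x),
\]
and $P\Lambda=0$ reads
\begin{equation}\label{kdvid}
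-nbu^{n-1}u_1^2+b'u_1+\tfrac{2-n}{3(n+1)}\,a'u^{n+1}+h_xu^n+(\gamma'-\tfrac13a''x)u+h_t+h_{xxx}=0 .
\end{equation}
The coefficient of $u_1^2$ gives $b=0$.

\step{Case (i): $n\ne1$.}
The powers $u^{n+1},u^n,u,1$ are linearly independent. So $\gamma$ and $h$ are constant, $a''=0$, and $(n-2)a'=0$.

\step{Case (ii): $n=1$.}
Here $a'=0$ and $h_x=-\gamma'(t)$, and then $h_t=0$. So $\gamma=\gamma_0+\gamma_1t$ and $h=h_0-\gamma_1x$, with constants $\gamma_0,\gamma_1,h_0$.

\medskip
In both cases $\Lambda$ is a combination of the listed multipliers.
\end{proof}

\subsection{Wave equation with nonlinear speed}

Let
\begin{equation}\label{wave}
G=u_{tt}-c(u)(c(u)u_x)_x=0,
\end{equation}
where the wave speed $c$ is non-constant and nowhere zero. It may be constant on subintervals. The characteristic variables and derivatives are
\[
R=u_t+cu_x,\qquad S=u_t-cu_x,\qquad D_\pm=D_t\pm cD_x .
\]
With $k=c'/(4c)$, we have on solutions
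\begin{equation}\label{char}
D_+u=R,\qquad D_-u=S,\qquad D_-R=-D_+S=c'u_tu_x=k(R^2-S^2).
\end{equation}
Coordinates on solutions are $t,x,u,R,S$ and the $x$ derivatives of $R$ and $S$. The linearization of $G$ is self-adjoint. Since $D_-D_+=D_t^2-c^2D_x^2+c'SD_x$, it can be written as
\begin{align}
\cL_G&=D_t^2-c^2D_x^2-2cc'u_xD_x-2cc'u_{xx}-(cc')'u_x^2\notag\\
&=D_-D_+-c'RD_x-c'(R_x-S_x)+(c'^2-cc'')u_x^2 .\label{lin}
\end{align}

The next statement combines the two wave-speed theorems of Ref.~\cite{AB1}.

\begin{theorem}\label{thm:wave}
The multipliers $\Lambda(t,x,u,u_t,u_x)$ of Eq.~\eqref{wave} are exactly the linear combinations of
\begin{equation}\label{wave1}
u_t,\qquad u_x,\qquad tu_t+xu_x,
\end{equation}
unless $c=c_0(u-u_0)^{-2}$ for some constants $c_0,u_0$. In that case they are exactly the linear combinations of \eqref{wave1} and
\begin{equation}\label{wave2}
t^2u_t-t(u-u_0),\qquad x^2u_x+x(u-u_0),\qquad tu_t-xu_x-(u-u_0).
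\end{equation}
\end{theorem}

The first two multipliers give conservation of energy and momentum:
\begin{equation}\label{em}
u_tG=D_te-D_x(c^2u_tu_x),\qquad u_xG=D_t(u_tu_x)-D_xe,\qquad e=\tfrac12(u_t^2+c^2u_x^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
We first show that a multiplier is affine in $(u_t,u_x)$. By (A), $\cL_G\Lambda=0$ on solutions. We need only the coefficient of $R_x$ in this equation.

Put $\mu=2c\Lambda_R$. By Eq.~\eqref{char}, $D_+\Lambda$ equals $\mu R_x$ plus a first-order function, and $D_-$ of a first-order function does not contain $R_x$. In $D_-R_x=D_xD_-R+c'u_xR_x$, the coefficient of $R_x$ is $2kR+c'u_x$. So Eq.~\eqref{lin} gives
\[
D_-\mu+(2kR+c'u_x)\mu-c'R\Lambda_R-c'\Lambda=0 .
\]
Since $2k\mu=c'\Lambda_R$, this is the transport equation
\begin{equation}\label{transport}
D_-\mu+c'u_x\mu=c'\Lambda .
\end{equation}
Its only term in $S_x$ is $-2c\mu_SS_x$. Hence $\mu_S=0$, and Eq.~\eqref{transport} becomes
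\[
\mu_t-c\mu_x+S\mu_u+k(R^2-S^2)\mu_R+2k(R-S)\mu=c'\Lambda .
\]
Differentiate with respect to $R$, and use $2k\mu=c'\Lambda_R$ again. The function $\nu=\mu_R$, which is independent of $S$, satisfies
\[
\nu_t-c\nu_x+S\nu_u+k(R^2-S^2)\nu_R+2k(2R-S)\nu=0 .
\]
The coefficients of $S^2$, $S$ and $1$ yield
\[
k\nu_R=0,\qquad \nu_u=2k\nu,\qquad \nu_t-c\nu_x+4kR\nu=0 .
\]
Fix a value of $u$ at which $k\ne0$. There $\nu$ is independent of $R$ by the first equation, so $\nu=0$ by the third. The second equation is a linear ODE in $u$, so $\nu=0$ everywhere. Thus $\Lambda_{RS}=\Lambda_{RR}=0$. Replacing $c$ by $-c$ leaves $G$ unchanged and interchanges $R$ and $S$, so also $\Lambda_{SS}=0$.

We may therefore write $\Lambda=au_t+bu_x+h$, where $a,b,h$ are functions of $t,x,u$. Put $\delta=\frac12(a_t-b_x)$. Integration by parts, using Eq.~\eqref{em}, gives
\begin{align}
\Lambda G&\equiv-eD_ta+c^2u_tu_xD_xa-u_tu_xD_tb+eD_xb-u_tD_th+cu_xD_x(ch)\notag\\
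&=\tfrac12(c^2u_x^2-u_t^2)(a_uu_t+b_uu_x)+(c^2a_x-b_t)u_tu_x\notag\\
&\qquad-(h_u+\delta)u_t^2+c\big((ch)_u-c\delta\big)u_x^2-h_tu_t+c^2h_xu_x .\label{waveid}
\end{align}
Now apply (B). The cubic terms give $a_u=b_u=0$. Since $c^2$ is non-constant, the $u_tu_x$ term then gives $a=a(t)$ and $b=b(x)$. The other terms give
\begin{equation}\label{hcond}
h_u=-\delta,\qquad c'h=2c\delta,\qquad h_{tt}=c^2h_{xx}.
\end{equation}

\step{Case (i): $\delta$ vanishes identically.}
Then $a'(t)=b'(x)$ is a constant, and $h_u=c'h=0$ forces $h=0$. This gives the span of \eqref{wave1}.

\step{Case (ii): $\delta\neq0$ at some point $(t,x)$.}
At that point $h=-\delta\,(u-u_0)$ for some constant $u_0$. Hence $(u-u_0)c'=-2c$, that is, $c=c_0(u-u_0)^{-2}$. It follows that $h=2\delta c/c'=-\delta\,(u-u_0)$ at every point. The last equation in \eqref{hcond} becomes $a'''=-c^2b'''$, so $a$ and $b$ are polynomials of degree at most two. This gives the span of \eqref{wave1} and \eqref{wave2}.

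\medskip
Conversely, for each $\Lambda$ so obtained, expression \eqref{waveid} reduces to $-h_tu_t+c^2h_xu_x$. Its coefficients depend only on $u$, so it is a divergence.
\end{proof}

\subsection{Klein--Gordon equations}

Let
\begin{equation}\label{kg}
G=u_{tx}-g(u)=0,
\end{equation}
where $g$ is nonlinear, meaning that $g''$ is not identically zero. Write $p=u_x$ and $q=u_{xx}$. The conservation laws classified in Ref.~\cite{AB1} are those with density and flux of the form
\begin{equation}\label{kgform}
T(x,u,p,q),\qquad X(x,u,p,q).
\end{equation}
On solutions, $D_tp=g$ and $D_tq=g'p$, while $u_t$ and $u_{xxx}$ are free. Their coefficients in $D_tT+D_xX=0$ give $T_u=X_q=0$, and what remains is
\begin{equation}\label{kgid}
gT_p+g'pT_q=-D_xX(x,u,p).
\end{equation}
For arbitrary $u(t,x)$ we then have $D_tT+D_xX=T_pG+T_qD_xG$, so the multiplier is
\[
\Lambda=T_p-D_xT_q .
\]

A term $B(x,p)q$ can always be removed from $T$, at the cost of a function of $x,p$. To do so, subtract the trivial conservation law $(D_x\theta,-g\theta_p)$, where $\theta(x,p)$ satisfies $\theta_p=B$. This does not change $\Lambda$. Accordingly, the conservation law has \emph{order two} when $T_{qq}$ is not identically zero, or equivalently when $\Lambda$ depends on $u_{xxx}$.

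\begin{theorem}\label{thm:kg}
Eq.~\eqref{kg} has a conservation law \eqref{kgform} of order two if and only if, up to scalings of $t,x,u$ and a translation of $u$, the function $g$ is one of
\begin{equation}\label{kglist}
e^u,\qquad \sin u,\qquad e^u\pm e^{-u}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:kgmult}
Up to a nonzero constant factor and the addition of a constant multiple of $u_x$, the multipliers of these conservation laws are
\[
u_{xxx}+\tfrac12u_x^3\quad\text{for } g=\sin u,\qquad\quad
u_{xxx}-\tfrac12u_x^3\quad\text{for } g=e^u\pm e^{-u}.
\]
For $g=e^u$ they are $D_xf+u_xf$, where $f(x,\xi)$ is any function of $x$ and $\xi=u_{xx}-\frac12u_x^2$ with $f_\xi$ not identically zero.
\end{theorem}

Up to the stated transformations, the functions \eqref{kglist} are precisely the nonlinear solutions of
\begin{equation}\label{sigma}
g''=\sigma g,\qquad \sigma=\text{const}.
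\end{equation}
For any such $g$, the density $T_\sigma=\frac12q^2+\frac18\sigma p^4$ is conserved, because
\begin{equation}\label{Tsigma}
D_tT_\sigma=g'pq+\tfrac12\sigma gp^3=D_x(\tfrac12g'p^2).
\end{equation}
Its multiplier is $-(u_{xxx}-\frac12\sigma u_x^3)$. The multiplier $u_x$ belongs to the density $\frac12p^2$, which is conserved for every $g$. If $g=e^u$, then $D_t\xi=0$. So every $\Phi(x,\xi)$ is a conserved density with zero flux, and its multiplier is $-(D_x+p)\Phi_\xi$. This establishes existence in both theorems.

\begin{proof}[Proof of Theorem \ref{thm:kg}]
Given a conservation law of order two, we must derive Eq.~\eqref{sigma}. The right side of Eq.~\eqref{kgid} is affine in $q$. Hence $A=T_{qq}$ satisfies the transport equation
\begin{equation}\label{kgtransport}
gA_p+g'pA_q=0 .
\end{equation}

If $g$ and $g'$ are linearly dependent, then $g'=\kappa g$ for a constant $\kappa$, and $g''=\kappa^2g$.

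If they are independent, then Eq.~\eqref{kgtransport} gives $A=A(x)$, since $A$ does not involve $u$. After removing the term linear in $q$, we have $T=\frac12A(x)q^2+C(x,p)$. So Eq.~\eqref{kgid} yields
\[
0\equiv gC_p+Ag'pq\equiv gC_p-\tfrac12A'g'p^2-\tfrac12Ag''p^3 .
\]
By (B) the last expression is affine in $p$, that is,
\begin{equation}\label{kgfinal}
gC_{ppp}=A'g'+3Ag''p .
\end{equation}
Differentiate with respect to $p$, and fix a point $(x,p)$ with $A(x)\ne0$. This gives Eq.~\eqref{sigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kgmult}]
We subtract a known conserved density to make $T_{qq}$ vanish. What is left can be taken to be a conserved density $K(x,p)$, with multiplier $K_p$. Then $gK_p\equiv0$ by Eq.~\eqref{kgid}, so (B) gives
\begin{equation}\label{kglow}
K_p=\alpha(x)p+\beta(x),\qquad \beta g'=\alpha'g .
\end{equation}

\step{Case (i): $g=\sin u$ or $g=e^u\pm e^{-u}$.}
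Here $\sigma=-1$ or $\sigma=1$, respectively, and $g,g'$ are independent. Eq.~\eqref{kgfinal} shows that $A$ is constant, so we subtract $AT_\sigma$. Eq.~\eqref{kglow} gives $\beta=\alpha'=0$. Thus $\Lambda=-A(u_{xxx}-\frac12\sigma u_x^3)+\alpha u_x$.

\step{Case (ii): $g=e^u$.}
Eq.~\eqref{kgtransport} reads $A_p+pA_q=0$, so $A$ is a function of $x$ and $\xi$. We subtract a density $\Phi(x,\xi)$ with $\Phi_{\xi\xi}=A$. Eq.~\eqref{kglow} gives $\beta=\alpha'$. Thus $\Lambda=(D_x+p)f$ with $f=\alpha-\Phi_\xi$, and $f_\xi=-A$ is not identically zero.
\end{proof}

The integrability corollary of Ref.~\cite{AB1} follows as it does there, by combining Theorem~\ref{thm:kg} with the known infinite sequences of conservation laws for the interactions \eqref{kglist}.

\end{document}
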